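\documentclass[aps,prb,a4paper,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\title{Semicircle law and universal conductivity peak of the classical
Lorentz gas in a strong magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conductivity tensor of a two-dimensional Lorentz gas of overlapping
hard disks is derived for cyclotron radii much smaller than the disk
radius. An arbitrarily small fraction of the reflections is taken to be
diffuse. We prove that, for every generic arrangement of the disks in the
conducting phase, the Hall resistivity equals $B/(n_e e)$ and the
longitudinal resistivity equals that of a scalar resistor network. Both
errors, relative to the longitudinal resistivity, are exponentially small
in the magnetic field $B$. The conductivities therefore lie on a
semicircle, and the conductivity peak has the universal height
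$n_e e/(2B)$, which Poisson arrays attain. The maximal diffusion constant
vanishes as $1/B$, in contrast to the divergence extrapolated from
simulations.
\end{abstract}
\maketitle

Electrons that scatter off randomly placed, overlapping disks in a
perpendicular magnetic field $B$ form a magnetic Lorentz gas, a model
realized in two-dimensional electron gases with etched antidots. Its
parameters are the reduced density $n^\star=NR^2/L^2$ of $N$ disks of radius
$R$ in an area $L^2$ and the reduced field $\tilde B=R/r$, where
$r=mv_{\rm F}/(eB)$ is the cyclotron radius. The gas conducts only between
two percolation transitions \cite{Kuzmany1998,Schirmacher2015}. Above
$n^\star_{\rm c}=0.359$ the void falls apart into pockets, while below
$n^\star_{\rm ld}=n^\star_{\rm c}(1+1/\tilde B)^{-2}$ the skipping orbits
are bound to finite clusters.

Siboni {\it et al.} \cite{Siboni2018} observed a conductivity peak between
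these transitions and traced it, by simulations, to motion along the
obstacle contours. They described the line of maxima by the interpolation
$\tilde B_{\rm max}=(n^\star_{\rm c}/n^\star-1)^{-1}$. For the ratio of the
maximal to the zero-field diffusion constant they fitted
$\Omega_{\rm max}\propto\Delta^{-1.25}$, with
$\Delta=1-n^\star_{\rm ld}/n^\star_{\rm c}$, and they inferred that the
diffusion constant diverges as $B\to\infty$. Similar enhancements have
since been found for circle swimmers \cite{Chepizhko2019} and for chiral
lattice walkers, where an approximate optimal chirality and the exponents of
hull tracing are known \cite{Uhlig2026a,Uhlig2026b}. Controlled derivations
of the transport, however, concern the dilute limit
\cite{Bobylev1995,Nota2019,Lutsko2024}. To our knowledge, neither the height
of the peak nor the Hall response of the dense conducting gas has been
derived.

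In this letter, we obtain both for strong fields. A fraction $q>0$ of the
reflections is diffuse, as at a slightly rough wall, and the others are
specular. Let $n_e$ be the electron density in the void and
$\sigma_0=n_ee/B$. We prove that there are numerical constants $c,C>0$ such
that every conducting array with $q\tilde B\ge C$ obeys
\begin{equation}
\label{eq_main}
\left|\rho_{\rm H}-\sigma_0^{-1}\right|\le\eta\,\rho_{xx},\qquad
\left|\sigma_0\,g\,\rho_{xx}-1\right|\le\eta ,
\end{equation}
with $\eta=e^{-cq\tilde B}$. Here, $\rho_{xx}$ and $\rho_{\rm H}$ are the
longitudinal and Hall resistivities, and $g$ is the dimensionless
conductivity of a network with one resistor for each narrow neck of the
void. The bound is uniform in the size, density and arrangement of the
array, up to both transitions. It implies
$\sigma_{xx}\le(\frac12+\eta)\sigma_0$, and we show that Poisson arrays
reach $\sigma_0/2$ up to a correction of order $\eta$. The roughness may
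vanish as $B\to\infty$, provided that $q\tilde B\to\infty$.

The idea of turning edge channels into resistors comes from the quantum Hall
effect. There, Dykhne and Ruzin derived a semicircle law for two-phase media
\cite{Dykhne1994}, and Shimshoni and Auerbach showed that planar networks of
puddles have a quantized Hall resistance \cite{Shimshoni1997} (see also
Ref.~\cite{vonOppen2000}). Such network models postulate two-terminal
junctions and a single chemical potential on each edge. A classical edge
carries a continuum of skipping orbits, and a random array contains necks of
complicated shape. Our task is to derive both postulates from the billiard
dynamics, with errors that do not accumulate near percolation.

{\it Model.} The array has period $L$ in both directions. The disk centers
are in generic position but otherwise arbitrary. Let $h(\vec x)$ be the
distance from $\vec x$ to the nearest center minus $R$, so that the void is
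the set $h>0$. We call the array conducting if all connected components of
$\{h\le0\}$ and of $\{h\ge r\}$ are bounded.

For Poisson disks of fixed radius we use three known facts
\cite{Meester1996,Alexander1996,Ahlberg2018}. Below the percolation
threshold, the diameters of the disk clusters have exponential tails. Above
it, the same is true for the vacant components. At the threshold, no vacant
component is unbounded. Applied to the radii $R$ and $R+r$, the first two
facts show that an array with $n^\star_{\rm ld}<n^\star<n^\star_{\rm c}$ is
conducting with probability tending to one as $L\to\infty$. In what follows,
the numerical constants $c$ and $C$ may change from line to line. The
condition $q\tilde B\ge C$ makes $r/R$ as small as needed.

Orbits are taken to run counterclockwise, and an arc between two collisions
is called a flight. The invariant flux of flights is
\begin{equation}
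d\nu=\frac{\sin\alpha\,d\alpha\,ds}{\pi r}=\frac{d^2X}{\pi r^2},
\end{equation}
with $s$ the position on the wall, $\alpha\in(0,\pi)$ the angle to the wall,
and $\vec X$ the center of the orbit. In linear response to a field
$\vec E$, each flight carries a constant electrochemical potential $f$, which
changes by $-\vec E\cdot\vec\ell$ under a lattice translation $\vec\ell$. A
bundle of flights carries the current $\sigma_0f\,d\nu$. At the walls,
\begin{equation}
\label{eq_wall}
f_{\rm out}=(1-q)f_{\rm in}+q\bar f,\quad
\bar f=\tfrac12\int_0^\pi\! f_{\rm in}\sin\alpha\,d\alpha ,
\end{equation}
where ``in'' and ``out'' are related by specular reflection. Circles that
never collide have $f=-\vec E\cdot\vec X$. These are the equations for the
Green-Kubo solution $f=-\vec E\cdot\vec x+\chi$, where $\chi$ is the expected
time integral of $\vec E\cdot\vec v$ over the past of the trajectory. Their
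solvability is verified below.

We set $\sigma_0=1$ and relate $\vec E$ to the mean current density $\vec J$
by $\vec E=\hat\rho_{\rm s}\vec J-\rho_{\rm H}\,\hat z\times\vec J$, with
$\hat\rho_{\rm s}$ symmetric. A finite sample need not be isotropic, so we
define $\rho_{xx}=(\det\hat\rho_{\rm s})^{1/2}$. The geometric mean of the
principal conductivities and the Hall conductivity are then
\begin{equation}
\label{eq_inv}
\sigma_{xx}=\frac{\rho_{xx}}{\rho_{xx}^2+\rho_{\rm H}^2},\qquad
\sigma_{\rm H}=\frac{\rho_{\rm H}}{\rho_{xx}^2+\rho_{\rm H}^2}.
\end{equation}
By Eq.~(\ref{eq_wall}), a piece $\Gamma$ of wall dissipates the power
\begin{equation}
\label{eq_joule}
\begin{split}
P(\Gamma)&=\tfrac12\int_\Gamma(f_{\rm in}^2-f_{\rm out}^2)\,d\nu\\
&=\tfrac12q(2-q)\int_\Gamma(f_{\rm in}-\bar f)^2\,d\nu .
\end{split}
\end{equation}
The function $\chi$ is periodic and obeys $\dot\chi=\vec E\cdot\vec v$ between
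collisions. Integrating $\chi\dot\chi$ over phase space gives the total power
per cell, $P=L^2\vec E\cdot\vec J$.

{\it Geometry of the void.} We first show that narrow passages never branch.
As in Ref.~\cite{Kerstein1983}, we retract the void onto the Voronoi graph of
the centers by pushing each point away from its nearest center. The preimage
of a point $\vec y$ on an edge consists of the two segments that join $\vec y$
to its nearest wall points, the feet of $\vec y$. An edge is called open if
its two centers are more than $2R$ apart, and closed otherwise.

Along an edge, $h$ grows with the distance from the midpoint of the two
centers. Open edges thus lie in the void, and $h$ is monotonic on each void
part of a closed edge. Follow such a part downhill. It ends either on the wall
or at a vertex from which it ascends. In the second case, the triangle of the
three centers is obtuse and the edge belongs to its longest side. The other
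two edges are then closed, too, and descend. Hence, closed edges form trees
that end in corners of the wall. We contract each tree to its top, which
leaves the graph $\mathcal G$ of open edges. The whole retraction never
decreases $h$.

A triangle whose sides all exceed $2R$ has a circumradius larger than
$2R/\sqrt3$. Therefore, three open edges can meet only where
$h>(2/\sqrt3-1)R$. We fix $a=R/1000$. The components of
$\mathcal G\cap\{h<2a\}$ are then unbranched paths or loops, and each side of
such a path is lined by one chain of overlapping disks.

Components with fewer than two ends at $h=2a$ are dead ends or isolated, and
we discard them. Consider a path with two such ends on which $\min h\le2r$.
The part between its first and last point with $h=a$ is called a junction,
and the two remaining parts are its buffers. The same names are used for
their preimages in the void, which do not overlap. Removing the junctions
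splits the graph into components that we call pools. On pools $h>2r$, so they
are bounded.

Since $h$ changes by $a$ along a buffer, its length is at least $a$. When
$\vec y$ advances by $dy$ along an open edge whose centers are a distance $d$
apart, each foot advances by $\frac12Rd\,(R+h)^{-2}dy\ge\frac34dy$. The feet
on either wall of a buffer thus cover a length of at least $3a/4$.

{\it Edge channels.} Let $h(\vec y)>2r$ and let $Q_0$ be a foot of $\vec y$.
No colliding circle reaches or encloses $\vec y$. A circle that encloses $Q_0$
meets the obstacle, and it crosses the segment from $Q_0$ to $\vec y$ exactly
once, with the wall on its left. Any other colliding circle crosses this
segment twice or not at all. Two such crossings belong to the same flight and
cancel, because the short arc between them lies in the obstacle-free disk of
radius $h(\vec y)$ around $\vec y$. The net current across the segment is
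therefore carried, in one direction only, by one flight for each $\vec X$ with
$|\vec X-Q_0|<r$. We call this set of flights a gate. Its measure is exactly
$\nu=1$, and we write
\begin{equation}
\mu=\int_{\rm gate}f\,d\nu,\qquad S=\int_{\rm gate}(f-\mu)^2\,d\nu
\end{equation}
for its current and for the variance of $f$.

The current density of the flights is divergence free and can be written as
$\hat z\times\nabla\psi$. The stream function $\psi$ is constant on each disk
cluster, and it has a constant value $V$ on each pool. For every gate,
\begin{equation}
\label{eq_split}
\mu=V-\psi(Q_0).
\end{equation}
Free circles enclose no obstacle points and thus do not contribute to the
total stream function on the disks. Hence, a translation changes $\psi(Q_0)$
by $-(\hat z\times\vec J)\cdot\vec\ell$. Since it changes $\mu$ by
$-\vec E\cdot\vec\ell$, it changes $V$ by $-\vec F\cdot\vec\ell$, where
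\begin{equation}
\label{eq_F}
\vec F=\vec E+\hat z\times\vec J .
\end{equation}
The pool potentials see the electric field with the free-electron Hall field
removed.

Next, we bound the variance at a gate in a buffer by the dissipation nearby.
Put the origin at $Q_0$ and $\vec y$ on the positive vertical axis. The center
$\vec b$ of any disk that meets the square $[-3r,3r]^2$ obeys
$|\vec b|\le R+5r$ and $|\vec b-(0,a)|\ge R+a$. These conditions give
$-b_y\ge R\,[1-O(r/a)]$. Inside the square, the void is therefore the region
above a graph of slope $O(\sqrt{r/a})$, however many corners the wall has. Let
$\Gamma_0$ be the part of this graph with $|x|\le2r$, and let
$\Lambda=\int_{\Gamma_0}(f_{\rm in}-\bar f)^2d\nu$. Comparing the value of $f$
on a flight with $\bar f$ at its two ends $s,s'$ and using
Eq.~(\ref{eq_wall}), we find
\begin{equation}
\int[\bar f(s)-\bar f(s')]^2\,d\nu\le4\Lambda
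\end{equation}
for the flights with both ends in $\Gamma_0$.

Divide $\Gamma_0$ into ten intervals of width $2r/5$. If the indices of two
intervals differ by 2 or 3, any pair of their points is joined by a flight,
namely the short arc above the chord. Its angles to the wall obey
$\sin\alpha,\sin\alpha'\ge1/10$. Differentiating the conditions that both ends
are a distance $r$ from $\vec X$ gives
$d^2X\ge\sin\alpha\sin\alpha'\,ds\,ds'$. Thus,
$\iint[\bar f(s)-\bar f(s')]^2ds\,ds'\le Cr^2\Lambda$ for each such pair of
intervals. This controls the variance of $\bar f$ in both intervals and the
difference of the two means. Steps of 2 and 3 connect all ten intervals, so
$\int_{\Gamma_0}(\bar f-f_0)^2ds\le Cr\Lambda$ for some constant $f_0$. All
flights of the gate end on $\Gamma_0$, and we obtain
\begin{equation}
\label{eq_local}
S\le2\Lambda+\frac{4}{\pi r}\int_{\Gamma_0}(\bar f-f_0)^2ds
\le\frac Cq\,P(\Gamma_0).
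\end{equation}

This inequality forces exponential equilibration. On the buffer wall that
leads into a junction, choose $2M+1$ gates at least $5r$ apart along the wall,
the last one at the entrance of the junction. There is room for
$M=\lfloor3a/(40r)\rfloor$. No flight crosses the Voronoi path of the buffer.
Hence, $\mu$ is the same at all these gates, and by Eq.~(\ref{eq_joule}) $S$
drops from one gate to the next by twice the power dissipated in between.
Equation (\ref{eq_local}) then gives
\begin{equation}
S_{j+1}\le S_j\le\frac Cq\,(S_{j-1}-S_{j+1}),
\end{equation}
and thus $S_0\ge(1+cq)^MS_{2M}$. Together with $S_0=S_{2M}+2P_{\rm b}$, where
$P_{\rm b}$ is the power dissipated between the first and last gate, this
yields
\begin{equation}
\label{eq_equil}
S_{2M}\le\frac{\epsilon^2}{2}P_{\rm b},\qquad
\epsilon^2=\frac{4}{(1+cq)^M-1}.
\end{equation}

{\it Results.} A junction has four gates. Along its first wall, electrons
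enter on the left through gate 1 and leave on the right through $1'$. Along
the second wall, they enter on the right through 2 and leave on the left
through $2'$. Let $\tau\in[0,1]$ be the probability that an electron on a given
entering flight leaves through $1'$. The mean of $\tau$ over gate 1 is the
transmission $T$. Its mean over gate 2 is $1-T$, since a constant $f$ is
stationary. On either gate, the variance of $\tau$ is at most $T(1-T)$. Because
$\mu_{1'}$ is the integral of $\tau f$ over both entrances, the Cauchy-Schwarz
inequality gives
\begin{equation}
\begin{split}
&|\mu_{1'}-T\mu_1-(1-T)\mu_2|\\
&\qquad\le\sqrt{T(1-T)}\,\big(\sqrt{S^{(1)}}+\sqrt{S^{(2)}}\big),
\end{split}
\end{equation}
with $S^{(1)}$ and $S^{(2)}$ the variances of $f$ at the entrances.

The net current through the junction is $I=\mu_1-\mu_{2'}$. By
Eq.~(\ref{eq_split}), the potential difference between the adjacent pools is
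$U=\mu_1-\mu_{1'}=\mu_{2'}-\mu_2$. The left-hand side above is therefore
$|TU-(1-T)I|$. We assign to junction $k$ the Landauer conductance
$g_k=T_k/(1-T_k)$. The buffers are disjoint, so Eq.~(\ref{eq_equil}) can be
summed over one cell:
\begin{equation}
\label{eq_ohm}
\sum_k\left(\sqrt{g_k}\,U_k-\frac{I_k}{\sqrt{g_k}}\right)^2\le\epsilon^2P .
\end{equation}
Junctions with $T_k=1$ have $U_k=0$ exactly. They are short circuits and are
omitted from the sum. The violation of Ohm's law is thus small compared with
the actual dissipation, however unevenly the current is distributed.

It remains to see when $T$ can be 0 or 1. In either case, let $f$ be the
probability that a flight in the junction stems from gate 1. It equals 0 or 1
on each exit, so no power is dissipated. Then $\bar f=f$ at both ends of almost
every flight. Short flights join neighboring wall points, also across corners,
so $\bar f=1$ on the first wall and $\bar f=0$ on the second. It follows that
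$T=1$ and that almost no flight joins the two walls. In particular, $T>0$
always holds.

At most one edge ascends from a vertex. The minimum of $h$ on the junction is
therefore attained midway between two centers, where the gap $w=2\min h$ is a
diameter of an obstacle-free disk. For $w<2r$, flights inside this disk join
the walls, and $T<1$. For $w\ge2r$, almost no flight does, since its chord would
cross the Voronoi path at a point with $h<r$, and $T=1$.

Let $\hat g$ be the symmetric conductivity tensor of the network of pools and
conductances $g_k$, and let $g=(\det\hat g)^{1/2}$. The tensor is positive
definite because the disk clusters are bounded and all $T_k>0$. By the
criterion just found, it is finite precisely if the components of $\{h\ge r\}$
are bounded.

Now cut the void across each junction and choose a reference point in each of
the resulting bounded chambers. The currents $I_k$ obey Kirchhoff's law.
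Integration by parts in the chambers gives $L^2\vec J=\sum_kI_k\vec d_k$, where
$\vec d_k$ joins the reference points on the two sides of junction $k$.
Summation by parts and Eq.~(\ref{eq_F}) then give
$\sum_kU_kI_k=L^2\vec F\cdot\vec J=P$. Dirichlet's and Thomson's principles read
\begin{equation}
\sum_kg_kU_k^2\ge L^2\vec F\cdot\hat g\vec F,\quad
\sum_k\frac{I_k^2}{g_k}\ge L^2\vec J\cdot\hat g^{-1}\vec J .
\end{equation}
Expanding the square in Eq.~(\ref{eq_ohm}), we arrive at
\begin{equation}
\label{eq_key}
\big|\hat g^{1/2}\vec F-\hat g^{-1/2}\vec J\,\big|^2\le
\epsilon^2\,\vec F\cdot\vec J .
\end{equation}

This holds for every bounded solution $f$, and it also settles existence. From
a neighborhood of any wall point, a diffuse reflection reaches some wall
interval with a density bounded below. By compactness, the collision chain in
the periodic cell obeys Doeblin's condition. A bounded solution therefore
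exists if no ergodic class has a net drift. The indicator function of a class
is a solution with $\vec E=0$, for which $\vec F\cdot\vec J=0$. Equation
(\ref{eq_key}) gives $\vec J=\hat g\vec F$ and hence $\vec J=0$, as required.
This also shows that $\vec J$ is uniquely determined by $\vec E$.

By Eq.~(\ref{eq_key}), $\vec J=0$ implies $\vec E=0$, so the resistivity
exists. Write $\vec p=\hat g^{-1/2}\vec J$ and $\hat g^{1/2}\vec F=\hat A\vec p$.
The ratio $\zeta=|\hat A\vec p-\vec p\,|/|\vec p\,|$ obeys
$\zeta^2\le\epsilon^2(1+\zeta)$, which gives
$\|\hat A-1\|\le\epsilon+\epsilon^2$. The symmetric part of $\hat A$ is
$\hat g^{1/2}\hat\rho_{\rm s}\hat g^{1/2}$, and its antisymmetric part has the
norm $g|\rho_{\rm H}-1|$. Therefore,
\begin{equation}
|g\rho_{xx}-1|\le\epsilon+\epsilon^2,\qquad
g|\rho_{\rm H}-1|\le\epsilon+\epsilon^2 .
\end{equation}
For $\epsilon\le1/4$, these bounds imply Eq.~(\ref{eq_main}) with
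$\eta=2\epsilon$. Since $M\ge c\tilde B$, Eq.~(\ref{eq_main}) is proved.

With Eq.~(\ref{eq_inv}) and the units restored, we obtain the semicircle law
\begin{equation}
\label{eq_semi}
\left|\sigma_{xx}^2+\Big(\sigma_{\rm H}-\frac{\sigma_0}{2}\Big)^2
-\frac{\sigma_0^2}{4}\right|\le\eta\,\sigma_0\,\sigma_{xx}.
\end{equation}
It yields $\sigma_{xx}\le(\frac12+\eta)\sigma_0$. The position on the
semicircle is fixed by the network,
\begin{equation}
\label{eq_peak}
\sigma_{xx}=\frac{n_ee}{B}\,\frac{g}{1+g^2}\,[1+O(\eta)] .
\end{equation}
The two insulators correspond to $g=0$ and $g=\infty$, and the peak to $g=1$.

Poisson arrays do pass through $g=1$. To prove this, fix any $\tilde B_1$ with
$q\tilde B_1\ge C$. We claim that $g<1$ at this field with a probability that
tends to one when first $L\to\infty$ and then $n^\star\uparrow n^\star_{\rm c}$.
The one-way flux through a gap $w$ is $2w/(\pi r)$, which bounds $T$. Hence,
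$g_k<1$ if $w\le r/2$. We short all other junctions, which can only increase
$\hat g$. Each shorted cluster lies in a component of $\{h>r/4\}$. Disks of
radius $R+r/4$ are supercritical near $n^\star_{\rm c}$, so the diameters of
these clusters have uniformly exponential tails.

The lengths of the junctions have such tails, too. Explore a path of
$\mathcal G\cap\{h<2a\}$ edge by edge; each of its edges is shorter than $R$.
Along one edge, the empty circle through the two centers sweeps an area of at
most $\mathcal A=4R'(R'^2-R^2)^{1/2}$, with $R'=R+2a$. The conditional
probability of meeting a new center is thus at most
$p_0=n^\star_{\rm c}\mathcal A/R^2<0.1$. By planarity, $j$ edges involve at
least $j/3$ centers. The probability of reaching $j$ edges is therefore at most
$2^jp_0^{\,j/3-2}$, which decays exponentially because $8p_0<1$.

In Dirichlet's principle, take a constant trial potential in each bounded
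component of the void. On every other shorted cluster, take the value of
$-\vec F\cdot\vec x$ at one of its points. The drop across a junction is at most
$|\vec F|$ times the sum of its length and two cluster diameters. This sum has
bounded moments, and so does the number of junction gaps in a square of side
$R$. The Cauchy-Schwarz inequality gives
\begin{equation}
\langle{\rm tr}\,\hat g\rangle\le C(\tilde B_1)\sqrt{\theta_\lambda}
\end{equation}
for any fixed length $\lambda$ and large $L$. Here, $\theta_\lambda$ is the
probability that the void connects such a square to distance $\lambda$, and the
average omits the vanishing fraction of arrays with an unbounded component of
$\{h>r/4\}$. The probability $\theta_\lambda$ is continuous in $n^\star$, and at
$n^\star_{\rm c}$ it vanishes as $\lambda\to\infty$. Since
$2g\le{\rm tr}\,\hat g$, the claim follows from Markov's inequality.

Now raise the field in such an array, keeping the set of junctions fixed. Each
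$T_k$ is continuous in $r$, because almost every trajectory leaves the junction
after finitely many transversal collisions. For small enough $r$, all $T_k=1$
and $g=\infty$. At some $\tilde B>\tilde B_1$, therefore, $g=1$. The array is
conducting there, and Eq.~(\ref{eq_peak}) gives
\begin{equation}
\label{eq_height}
\sigma_{xx}^{\rm max}=\frac{n_ee}{2B}\,[1+O(\eta)] .
\end{equation}
Thus, $n_ee/(2B)$ is the strong-field envelope of the curves $\sigma_{xx}(B)$
for different obstacle densities.

In a large isotropic array with void fraction $\phi=e^{-\pi n^\star}$, the
Einstein relation reads $D=v_{\rm F}r\,\sigma_{xx}/(2\phi\sigma_0)$. The
conducting interval shrinks to $n^\star_{\rm c}$ as $B\to\infty$, so the
envelope of the diffusion constant is
\begin{equation}
\label{eq_D}
D_{\rm max}\simeq\tfrac14e^{\pi n^\star_{\rm c}}v_{\rm F}r
=0.77\,\frac{v_{\rm F}R}{\tilde B}.
\end{equation}
If free circles are left out of the average, as in
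Ref.~\cite{Schirmacher2015}, one has to divide by the colliding fraction
$1-e^{-\pi n^\star(2r/R+r^2/R^2)}\simeq2\pi n^\star_{\rm c}/\tilde B$. The limit
is then $0.34\,v_{\rm F}R$. In neither convention does $D_{\rm max}$ diverge.

The remaining consequences use standard percolation scaling and are not part of
the proof. At zero field, $D\propto(n^\star_{\rm c}-n^\star)^t$ with
$t\approx1.31$ for specular walls \cite{Grassberger1999,Bauer2010}. The value
(\ref{eq_height}) is reached inside the conducting phase, where
$r/R\gtrsim(n^\star_{\rm c}/n^\star-1)/2$. It thus vanishes no faster than
linearly in $n^\star_{\rm c}-n^\star$. Because $t>1$, $\sigma_{xx}(B)$ must
rise far above its zero-field value in dense arrays before it drops to zero.

The position of the peak can be estimated for
$\tilde B^{-1}\ll q\ll\tilde B^{-1/2}$. A neck of length $\sqrt{Rr}$ is then
passed without diffuse reflection and acts as an adiabatic point contact, with
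\cite{vanHouten1988,Beenakker1991}
\begin{equation}
T(u)=\frac2\pi\Big(\arcsin u+u\sqrt{1-u^2}\Big),\quad u=\frac{w}{2r}.
\end{equation}
We set $T=0$ for $u<0$ and $T=1$ for $u>1$. The gaps percolate at
$u_{\rm c}\simeq\tilde B(n^\star_{\rm c}/n^\star-1)/2$. Planar duality maps
$T\to1-T$ and $g\to1/g$. We assume that near-critical percolation is
asymptotically self-dual, so that duality simply reflects $u$ about
$u_{\rm c}$. Then $g\ge1$ if $T(u_{\rm c}+x)+T(u_{\rm c}-x)\ge1$ for all $x$,
and $g\le1$ if the reverse inequality holds. The first condition is met at
$u_{\rm c}=1/2$, since $T(u)\ge u$ on $[0,1]$. By concavity, the second is met
at $u_{\rm c}=0.404$, where $T=1/2$. Hence,
\begin{equation}
\tilde B_{\rm max}\simeq\kappa\,(n^\star_{\rm c}/n^\star-1)^{-1},
\qquad0.8\le\kappa\le1 ,
\end{equation}
which accounts for the interpolation of Ref.~\cite{Siboni2018}. Along this
line, Eq.~(\ref{eq_D}) gives
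$\Omega_{\rm max}\propto\Delta^{1-t}\approx\Delta^{-0.31}$, or $\Delta^{-1.31}$
if only colliding electrons are counted. The ratio diverges because its
denominator vanishes.

{\it Summary and conclusions.} Starting from the billiard dynamics, we have
reduced the Lorentz gas in a strong magnetic field to a scalar resistor
network. Narrow passages between equal disks never branch, and the dissipation
along their walls controls the deviation of the skipping orbits from
equilibrium. As a result, this classical system obeys the semicircle law of the
quantum Hall transitions, with $e^2/h$ replaced by $n_ee/B$. The height of the
conductivity peak is independent of the obstacle size and of the wall
roughness. Since Eq.~(\ref{eq_main}) is uniform in the density, $\rho_{xx}$ has
the critical exponents of the scalar network at both transitions.

Two limitations should be kept in mind. The constants are not optimized, so the
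bounds do not certify the accuracy of Eq.~(\ref{eq_height}) at the moderate
fields of Ref.~\cite{Siboni2018}. Moreover, perfectly specular walls, $q=0$, are
not covered. The geometric reduction remains valid there, but
Eq.~(\ref{eq_equil}) would have to follow from deterministic mixing at the
corners of the clusters. Both points can be examined without any fit parameter
by plotting $B\sigma_{xx}$ against $B\sigma_{\rm H}$ for dense arrays.

\end{document}
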